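\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp localization of helical vortices]{Sharp localization and long time leapfrogging of multiple helical vortices for 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ helical vortices without swirl, of thickness $\ep$ and at mutual distances of order $1/L$, where $L=|\ln\ep|$. Cao, Fan, Qin and Wan proved that for a short time their supports follow a system of point vortex type. For the same general data we prove this on every compact subinterval of the lifespan of that system. For circulations of order one the supports stay within distance $C\ln L/L^2$ of the limiting trajectories, and this bound is optimal. For the other circulations they consider, it holds up to a factor $\ln L$. We also show that the supports remain localized up to the rescaled time $L/(\ln L)^7$, unless two centers come close. Consequently every periodic orbit of the two-vortex system gives rise to leapfrogging for about $L/(\ln L)^7$ periods.
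\end{abstract}

\maketitle
{\small{\bf Keywords:} Incompressible Euler equations, helical vortex, confinement, averaging, leapfrogging.}

\section{Introduction}

The vorticity $\boldsymbol\omega$ of an ideal incompressible fluid in $\R^3$ satisfies
\begin{equation}\label{Euler}
\partial_t\boldsymbol\omega+(\boldsymbol u\cdot\nabla)\boldsymbol\omega=(\boldsymbol\omega\cdot\nabla)\boldsymbol u,\qquad \boldsymbol u=\nabla\times(-\Delta)^{-1}\boldsymbol\omega .
\end{equation}
This paper concerns solutions whose vorticity lies in several thin helical tubes that are close enough to interact strongly.

\subsection{Background}
Concentrated planar vortices follow the point vortex system, and their supports stay small \cite{MP,BM}. A curved filament has in addition a self-induced velocity of order $|\ln\ep|$, which acts on its core but hardly on the vorticity that the core may shed. This makes the support much harder to control. For one vortex ring the motion of the core was obtained in \cite{BeCM}; see \cite{GJZ} for global in time results and filamentation. Leapfrogging rings with special profiles were constructed in \cite{DDMW2,GHH}. For general profiles, \cite{BCM,DHLM} derive the leapfrogging dynamics for a short time in two different regimes, and \cite{BCM} reaches several periods for suitable parameters.

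Rigidly moving helical vortices were constructed in \cite{DDMW1}, and clusters of them at mutual distances of order $1/|\ln\ep|$ in \cite{GM,AMY}. For general data, Donati, Lacave and Miot \cite{DLM} treated helices of distinct radii and confined the supports in the radial direction, and Guo and Zhao \cite{GZ} studied a single helix over long times.

The closest work to ours is that of Cao, Fan, Qin and Wan \cite{CFQW}, on clusters with general data. They found the limiting system \eqref{ds} below. For each fixed small $\rho>0$ they proved that the supports stay within $\rho/|\ln\ep|$ of its trajectories up to a time $T_\rho$, which may be very small. They conjectured that $T_\rho$ can be replaced by any time below the lifespan of \eqref{ds} for specially chosen data. They also justified a prescribed number of periods of the leapfrogging observed in \cite{HHSB}, provided the two helices start sufficiently close to each other.

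\subsection{Main results}
Fix the pitch $h>0$ and $b\in\R$, and put
\[
L=|\ln\ep|,\qquad \ell=\ln L,\qquad (z_1,z_2)^\perp=(-z_2,z_1),\qquad k(z)=z^\perp/|z|^2 .
\]
For helical flows without swirl, \eqref{Euler} reduces to a scalar equation in the plane \cite{ET}. In the time scale of \cite{CFQW} it reads
\begin{equation}\label{HE}
\partial_t\omega+L^{b-1}v\cdot\nabla\omega=0,\quad v=\nabla^\perp\Psi,\quad \operatorname{div}(K\nabla\Psi)=\omega,\quad K(x)=\mathrm{Id}-\frac{x\otimes x}{h^2+|x|^2}.
\end{equation}
We take $\omega(\cdot,0)=\sum_{i=1}^N\omega_{i}(\cdot,0)$, where each $\omega_i(\cdot,0)$ has one sign and
\begin{equation}\label{data}
|\omega_i(\cdot,0)|\le \frac M{\ep^2},\qquad \int\omega_i(x,0)\,dx=\gamma_i=\frac{a_i}{L^{1+b}},\qquad \supp\omega_i(\cdot,0)\subset B(x_{i,\ep},\ep).
\end{equation}
Here $a_i\ne0$ and $M$ are fixed, and $|x_{i,\ep}|\le M$. No such data exist for $b<-1$ and small $\ep$, so we assume $b\ge-1$. We write $\omega_i(\cdot,t)$ for the transport of $\omega_i(\cdot,0)$. The data of \cite{CFQW} are those with
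\begin{equation}\label{cluster}
x_{i,\ep}=x_0+P_i^0/L,\qquad x_0=(r_0,0),\quad r_0\ge0,\qquad P_i^0\ne P_j^0\quad(i\ne j).
\end{equation}

We use the isothermal coordinates of \cite{DLM},
\[
\cT(x)=\tau(|x|^2)x,\qquad \tau(s)=\exp\int_0^s\frac{ds'}{2h(h+\sqrt{h^2+s'})}.
\]
The matrix $D\cT(x)$ is symmetric, with eigenvalues $\tau\ge1$ and $\tau\sqrt{h^2+|x|^2}/h$. Thus $\cT$ is a real analytic diffeomorphism of $\R^2$ and $|\cT x-\cT y|\ge|x-y|$. Define real analytic functions on $\R^2$ by
\[
H(\cT x)=\frac{\sqrt{h^2+|x|^2}}{2\pi h},\qquad \mathsf J(\cT x)=\det D\cT(x),\qquad \alpha=\mathsf JH,\qquad \beta=\tfrac12\mathsf J\nabla^\perp H .
\]
Then $\alpha(\cT x_0)=A$ and $\beta(\cT x_0)=Be_2$, where $e_2=(0,1)$ and\footnote{The factor $\tau(r_0^2)^2$ is missing from the displayed formula for $A$ in \cite{CFQW}. The derivation in Section 2.2 there gives the value used here.}
\[
A=\frac{\tau(r_0^2)^2(h^2+r_0^2)}{2\pi h^2},\qquad B=\frac{\tau(r_0^2)r_0}{4\pi h\sqrt{h^2+r_0^2}} .
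\]
The limiting system is
\begin{equation}\label{ds}
\frac{d}{dt}\tilde P_i=A\sum_{j\ne i}a_jk(\tilde P_i-\tilde P_j)-a_iBe_2,\qquad \tilde P_i(0)=D\cT(x_0)P_i^0 .
\end{equation}
Let $[0,T^*)$ be its maximal interval of existence, and let $P_i=D\cT(x_0)^{-1}\tilde P_i$.

\begin{theorem}\label{thm1}
Assume \eqref{data} and \eqref{cluster}, and let $0<T<T^*$. There are $C,c>0$ such that the following holds for all small $\ep$.
\begin{enumerate}
\item For all $t\in[0,T]$ and all $i$,
\[
\supp\omega_i(\cdot,t)\subset B\Big(x_0+\frac{P_i(t)}L,\frac{\rho_\ep}L\Big),\qquad
\rho_\ep=\begin{cases}C\ell/L,&b=-1,\\ C\ell^2/L,&b>-1.\end{cases}
\]
\item For all $t\in[0,T]$ and all $i$,
\[
\mathcal W_i(t):=\frac L{\gamma_i}\int\Big|x-x_0-\frac{P_i(t)}L\Big|\,\omega_i(x,t)\,dx\le \frac{C\ell}L .
\]
Moreover there is $x_i^*(t)\in\supp\omega_i(\cdot,t)$ such that
\[
\frac1{\gamma_i}\int_{|x-x_i^*(t)|>\Lambda\ep}\omega_i(x,t)\,dx\le C\,\frac{1+(1+b)\ell}{\ln\Lambda}\qquad\text{for all }\Lambda\ge2 .
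\]
\item If $b=-1$, $N\ge2$ and $r_0>0$, then $\max_i\max_{[0,T]}\mathcal W_i\ge c\ell/L$. In particular, \textup{(1)} fails with $\rho_\ep=c\ell/L$ for all data in the class.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) and (2), with $\Lambda=\ep^{-1/2}$, contain \cite[Theorem 1.2]{CFQW}. They prove the conjecture made there, with no special choice of data. Multiplying a solution for $b=-1$ by $L^{-1-b}$ gives an admissible solution for any $b>-1$. Hence, for $N\ge2$ and $r_0>0$, the bound on $\mathcal W_i$ is optimal for every $b$. For $b>-1$ we do not know whether the extra factor $\ell$ in (1) is needed.
\end{remark}

The next result covers much longer times and does not need \eqref{cluster}. The helices may now travel far from their initial positions, so the coefficients of \eqref{ds} must be allowed to vary. Set
\[
q_i(t)=\frac L{\gamma_i}\int\cT(x)\omega_i(x,t)\,dx,\qquad
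V_i(q)=\alpha(q_i/L)\sum_{j\ne i}a_jk(q_i-q_j)-a_i\beta(q_i/L).
\]

\begin{theorem}\label{thm2}
Assume \eqref{data} and fix $d_0>0$. There is $C$ such that the following holds for all small $\ep$. Suppose that $T_\ep\le L/\ell^7$ and that $|q_i-q_j|\ge d_0$ on $[0,T_\ep]$ for all $i\ne j$. Then for $t\in[0,T_\ep]$ and $x\in\supp\omega_i(\cdot,t)$,
\[
|L\cT(x)-q_i(t)|\le \frac{C\ell^4(1+t)}{L},\qquad |\dot q_i(t)-V_i(q(t))|\le\frac{C\ell}L .
\]
\end{theorem}

The helices turn through an angle of order one in a time of order $L$. Theorem \ref{thm2} reaches this scale up to a power of $\ell$. We do not claim that its exponents are optimal.

Conservation of energy leaves room for a tail of relative mass about $1/L$ around each core. The iterations of \cite{BCM,CFQW} bound the radial velocity in this tail by its absolute value. We use instead that the tail rotates quickly about the core, so that its radial velocity averages out. There are three ingredients.
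\begin{itemize}
\item The distance to the center is replaced by an adiabatic invariant, constructed by Neishtadt's iteration \cite{Ne}. This removes the effect of the drift and of the other helices. In the plane, the role of averaging was pointed out in \cite{BM}, and Meyer \cite{Me} exploited it for nearly radial vortices with a distance built from the relative stream function.
\item A two-point corrector removes the interaction of the tail with itself to leading order. Its error terms are large near circles on which the tail is concentrated. We therefore compare the corrected distribution of the tail with a barrier. At a first contact point the tail cannot be concentrated, and only there do we need the errors to be small.
\item A three-point corrector gives a sharp enough bound on the moment of inertia to reach the optimal radius.
\end{itemize}
The energy argument of Section \ref{sec-energy} follows \cite{BeCM,BCM,CFQW}; see also \cite{Me} for the use of the limiting Hamiltonian. The high moments in Section \ref{sec-support} are in the spirit of \cite{ISG}.

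\subsection{Leapfrogging helical vortices}
In two cases the separation assumed in Theorem \ref{thm2} can be read off from the initial data.

\begin{theorem}\label{thm3}
Assume \eqref{data}, \eqref{cluster} and one of the following:
\begin{enumerate}
\item[(a)] $N=2$, and $\tilde P_1-\tilde P_2$ is nonconstant and periodic, with orbit $\Gamma$ and minimal period $T_E$;
\item[(b)] $a_1=\dots=a_N$.
\end{enumerate}
Then there is $d_0>0$ such that Theorem \ref{thm2} applies with $T_\ep=L/\ell^7$ for all small $\ep$. In case \textup{(a)}, $\dist(q_1(t)-q_2(t),\Gamma)\le C\ell(1+t)/L$ on $[0,T_\ep]$, and the two helices turn around each other $(1+o(1))L/(\ell^7T_E)$ times.
\end{theorem}

In contrast with \cite{CFQW}, the orbit need not be small, and the number of periods tends to infinity as $\ep\to0$.

Section 2 expands the velocity and constructs the adiabatic invariant. Section 3 contains the concentration estimates, including the barrier argument. Section 4 localizes the supports and proves Theorems \ref{thm1} and \ref{thm2}. Section 5 proves Theorem \ref{thm3}.

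\section{Preliminaries and the motion of the centers}

Throughout, $\ep$ is small and
\[
\delta=\frac\ell L,\qquad m=\frac{1+(1+b)\ell}L,\qquad \ep_1=\ep L^{(1-b)/2}.
\]

\subsection{Green's function and the velocity field}
We use the standard facts on \eqref{HE}; see \cite{GZ0,CFQW}. The solution is global and is transported by the area preserving flow of the continuous field $L^{b-1}v$. We have $\Psi(x)=\int\mathcal G_K(x,y)\omega(y)\,dy$ with a symmetric Green's function, and the energy $-\iint\mathcal G_K(x,y)\omega(x)\omega(y)\,dx\,dy$ is conserved. The following decomposition is \cite[Proposition 2.1]{CFQW}. It goes back to \cite{DLM} for bounded domains.

\begin{proposition}\label{green}
$\mathcal G_K(x,y)=\sqrt{H(\cT x)H(\cT y)}\,\ln|\cT x-\cT y|+S_K(x,y)$, where $S_K\in W^{1,\infty}_{\rm loc}(\R^2\times\R^2)$.
\end{proposition}

Let $\mu_i(t)$ be the image of the probability measure $\gamma_i^{-1}\omega_i(x,t)\,dx$ under $\xi=L\cT(x)$. Its mean is $q_i(t)$ and its density is at most $C\ep_1^{-2}$. We work on an interval $[0,t_1]$, with $t_1\le L/\ell^7$, on which
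\begin{equation}\label{A}
|q_i(t)-q_i(0)|\le L,\qquad |q_i-q_j|\ge d_0\quad(i\ne j),\qquad \supp\mu_i\subset\overline B(q_i,10R).
\end{equation}
Here $R\in[\delta,\ell^{-5/2}]$ is independent of time. \emph{No constant below depends on $\ep$, $R$ or $t_1$.}

Put
\[
\psi_j(\xi)=\int\ln\frac L{|\xi-\xi'|}\,d\mu_j(\xi'),\qquad \mathcal E_i=\int\psi_i\,d\mu_i .
\]
The density bound gives $\int\ln_+(\ep_1/|\xi-\xi'|)\,d\mu_j(\xi')\le C$. Hence, for $|\xi|\le CL$, $\lambda\in[1/L,L]$ and any Borel set $\mathcal O$,
\begin{equation}\label{log}
\int_{\mathcal O}\Big|\ln\frac\lambda{|\xi-\xi'|}\Big|\,d\mu_j(\xi')\le C\big(1+L\mu_j(\mathcal O)\big).
\end{equation}
On $\supp\mu_i$ and for $j\ne i$, the field $k*\mu_j$ is bounded with bounded gradient, and
\begin{equation}\label{far}
k*\mu_j(\xi)=k(\xi-q_j)+O\Big(\int|\xi'-q_j|\,d\mu_j\Big),\qquad \psi_j(\xi)=\ln\frac L{|q_i-q_j|}+O(1)=O(\ell).
\end{equation}

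In the variable $\xi$, particles move with velocity $u=\mathsf J(\xi/L)\nabla_\xi^\perp\sum_ja_j\int\mathcal G_K\,d\mu_j$. Insert Proposition \ref{green}. The term $S_K$ contributes $O(1/L)$. After differentiating, we may replace $H(\xi'/L)$ by $H(\xi/L)$ at the cost of another $O(1/L)$. Thus, on the supports,
\begin{equation}\label{u}
u(\xi)=\alpha(\xi/L)\sum_ja_j\,k*\mu_j(\xi)-\frac{\beta(\xi/L)}L\sum_ja_j\psi_j(\xi)+O(1/L).
\end{equation}
Now integrate against $\mu_i$. Since $k$ is odd,
\[
\int\alpha(\xi/L)\,k*\mu_i\,d\mu_i=\frac12\iint\big(\alpha(\xi/L)-\alpha(\xi'/L)\big)k(\xi-\xi')\,d\mu_i\,d\mu_i=O(1/L).
\]
With \eqref{log} and \eqref{far} this yields
\begin{multline}\label{center}
\dot q_i=\alpha(q_i/L)\sum_{j\ne i}a_jk(q_i-q_j)-\frac{\beta(q_i/L)}L\Big(a_i\mathcal E_i+\sum_{j\ne i}a_j\ln\frac L{|q_i-q_j|}\Big)\\
+O\Big(\frac1L+\max_j\int|\xi-q_j|\,d\mu_j\Big).
\end{multline}
In particular $|\dot q_i|\le C$, so the first inequality in \eqref{A} is always strict.

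\subsection{An adiabatic invariant}
Fix $i$. Let $\mathcal Q$ be the set of $q\in\R^{2N}$ with $|q_j|\le CL$ and $|q_j-q_l|\ge d_0$ for $j\ne l$. Put $\kappa(q)=a_i\alpha(q_i/L)$ and
\[
F(\zeta,q)=a_i\beta(q_i/L)+\alpha(q_i/L)\sum_{j\ne i}a_j\big(k(q_i+\zeta-q_j)-k(q_i-q_j)\big).
\]
In the variables $z=(\xi-q_i)/R$ and $s=t/R^2$, a passive particle near the $i$-th core is modeled by
\begin{equation}\label{tracer}
\frac{dz}{ds}=\kappa(q)k(z)+RF(Rz,q),\qquad \frac{dq}{ds}=R^2V(q).
\end{equation}

\begin{lemma}\label{adiabatic}
For small $R$ there is a smooth function $\varrho(z,q)$, defined near $\{\frac14\le|z|\le10\}\times\mathcal Q$, such that on this set $\varrho-|z|$ and its derivatives of order at most two are $O(R)$, and
\[
\big|(\kappa k(z)+RF(Rz,q))\cdot\nabla_z\varrho+R^2V\cdot\nabla_q\varrho\big|\le Ce^{-c/\sqrt R}.
\]
\end{lemma}

\begin{proof}
Write $z=\sqrt{2J}(\cos\theta,\sin\theta)$. Let $\mathcal U_\varsigma$ be the complex $\varsigma$-neighborhood of $[\frac1{32},50]\times(\R/2\pi\mathbb Z)\times\mathcal Q$, with supremum norm $\|\cdot\|_\varsigma$. The field $F$ is divergence free and analytic for small $\zeta$. So the first equation in \eqref{tracer} is Hamiltonian in $(\theta,J)$, with Hamiltonian $\mathsf h+f_0$, where $\mathsf h=\frac\kappa2\ln(2J)$ and $f_0$ is the stream function of $F$ that vanishes at $0$, evaluated at $Rz$. There is $\varsigma_0>0$, independent of $\ep$ and $R$, such that $V$, $\mathsf h$ and $1/\partial_J\mathsf h$ are holomorphic and uniformly bounded on $\mathcal U_{\varsigma_0}$, and $\|f_0\|_{\varsigma_0}\le C_0R$.

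Consider a Hamiltonian $\mathsf h+g(J,q)+f(J,\theta,q)$ with $\|g\|_\varsigma\le2C_0R$ and $\|f\|_\varsigma\le C_0R$. Let $\bar f$ be the mean of $f$ in $\theta$, and let $\chi$ be the mean-zero solution of $\partial_\theta\chi=(f-\bar f)/\partial_J\mathsf h$. Then $\|\chi\|_\varsigma\le C\|f\|_\varsigma$. Let $\phi^u$ be the flow of $\mathcal L=\partial_J\chi\,\partial_\theta-\partial_\theta\chi\,\partial_J$ at frozen $q$. Suppose $\lambda<\varsigma/2$ and $R/\lambda^2$ is small. By Cauchy's estimates, for $|u|\le1$ the map $\phi^u$ moves points of $\mathcal U_{\varsigma-2\lambda}$ by at most $C\|f\|_\varsigma/\lambda\le\lambda$. The time dependent canonical change of variables $\phi^1$ produces the Hamiltonian
\[
(\mathsf h+g+f)\circ\phi^1-\int_0^1(R^2V\cdot\nabla_q\chi)\circ\phi^u\,du=\mathsf h+(g+\bar f)+f_+ .
\]
Since $\mathcal L\mathsf h=\bar f-f$, Taylor's formula gives
\[
f_+=\int_0^1\big[\mathcal L\big(g+uf+(1-u)\bar f\big)-R^2V\cdot\nabla_q\chi\big]\circ\phi^u\,du .
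\]
Therefore $\|f_+\|_{\varsigma-2\lambda}\le CR\lambda^{-2}\|f\|_\varsigma\le\frac12\|f\|_\varsigma$.

Starting from $g=0$ and $f=f_0$, repeat this step $n=\lfloor c_1R^{-1/2}\rfloor$ times, where $c_1$ is small. At step $j=0,\dots,n-1$ use $\lambda_j=\frac{\varsigma_0}{40}(n^{-1}+2^{-j/2})$. Then $2\sum\lambda_j\le\varsigma_0/4$, the $j$-th remainder is at most $C_0R2^{-j}$, and the $j$-th map moves points by at most $CR2^{-j/2}$. The final action $\tilde J$, as a function of the original variables, is therefore holomorphic on $\mathcal U_{\varsigma_0/4}$, is real for real arguments, and satisfies $|\tilde J-J|\le CR$. Its derivative along \eqref{tracer} is $-\partial_\theta f_n=O(R2^{-n})$. Take $\varrho=(2\tilde J)^{1/2}$ and use Cauchy's estimates.
\end{proof}

For $\delta\le R\le\ell^{-5/2}$ the error in Lemma \ref{adiabatic} is at most $R\delta$.

\section{Concentration estimates}

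\subsection{The energy defect}\label{sec-energy}
Define $\mathcal D_i=\iint\ln_+(|\xi-\xi'|/\ep_1)\,d\mu_i\,d\mu_i\ge0$. By the density bound and \eqref{data},
\begin{equation}\label{ED}
\mathcal E_i=L+\tfrac{1+b}2\ell-\mathcal D_i+O(1),\qquad \mathcal D_i(0)\le CmL .
\end{equation}
Choose $\xi_i^*\in\supp\mu_i$ with $\int\ln_+(|\xi-\xi_i^*|/\ep_1)\,d\mu_i\le\mathcal D_i$. Then
\begin{equation}\label{weak}
\mu_i\big(|\xi-\xi_i^*|>\Lambda\ep_1\big)\le\mathcal D_i/\ln\Lambda\qquad(\Lambda>1).
\end{equation}
Taking $\Lambda\ep_1=\sqrt\ep$ and using \eqref{A}, we get
\begin{equation}\label{first}
\int|\xi-q_i|\,d\mu_i\le2\int|\xi-\xi_i^*|\,d\mu_i\le2\sqrt\ep+CR\,\mathcal D_i/L .
\end{equation}

\begin{lemma}\label{energy}
Under \eqref{A} we have $\mathcal D_i\le C\ell$, $\int|\xi-q_i|\,d\mu_i\le CR\delta$ and $\dot q_i=V_i(q)+O(\delta)$. If $t_1\le T$ for a fixed $T$, then $\mathcal D_i\le C_TmL$.
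\end{lemma}

\begin{proof}
Write $H_i=H(q_i/L)$. The function $H(\cdot/L)$ varies by $O(1/L)$ on each support. So conservation of energy and \eqref{log} show that
\begin{equation}\label{cons}
\sum_ia_i^2H_i\mathcal E_i+\sum_{i\ne j}a_ia_j\sqrt{H_iH_j}\,\ln\frac L{|q_i-q_j|}
\end{equation}
is constant up to $O(1)$. On a fixed time interval the $q_i$ move by $O(1)$. Then \eqref{ED} gives $\sum_ia_i^2H_i(0)(\mathcal D_i(t)-\mathcal D_i(0))=O(1)$, which proves the last assertion.

In general, let $\mathcal D=\ell+\max_i\sup_{[0,t_1]}\mathcal D_i$. By \eqref{center}, \eqref{ED} and \eqref{first}, $\dot q_i=V_i+O(\mathcal D/L)$. Consider
\[
\mathcal H(q)=\frac L2\sum_ia_i^2H_i-\sum_{i<j}a_ia_j\sqrt{H_iH_j}\,\ln|q_i-q_j| .
\]
Since $\sqrt{H_iH_j}=H_i+O(|q_i-q_j|/L)$, we have $\mathsf J(q_i/L)\nabla_{q_i}^\perp\mathcal H=-a_iV_i+O(\delta)$. Hence $\frac d{dt}\mathcal H(q)=O(\mathcal D/L)$. By \eqref{ED} and \eqref{cons}, the quantity $\sum_ia_i^2H_i\mathcal D_i-2\mathcal H(q)$ is constant up to $O(\ell)$. Thus $\mathcal D\le C\ell+Ct_1\mathcal D/L$. As $t_1/L\le\ell^{-7}$, we conclude that $\mathcal D\le C\ell$, and the other bounds follow.
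\end{proof}

\subsection{The moment of inertia}
The next lemma is needed only for the radius in Theorem \ref{thm1}.

\begin{lemma}\label{inertia}
Assume \eqref{cluster}, \eqref{A} and $t_1\le T$ for a fixed $T$. Then
\[
\int|\xi-q_i|^2\,d\mu_i\le C_Tm^3,\qquad \int|\xi-q_i|\,d\mu_i\le C_Tm^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\zeta=\xi-q_i$ under $\mu_i$. Put $\mathcal I=\int|\zeta|^2d\mu$, $\mathcal R=\mathcal I+m^3$, $\zeta^*=\xi_i^*-q_i$ and $\mathcal B=B(\zeta^*,\sqrt\ep)$. By \eqref{weak} and Lemma \ref{energy}, $\mu(\mathcal B^c)\le Cm$. Since $\mu$ has mean zero, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\zeta^*|+\int|\zeta|\,d\mu\le C\big(\sqrt{m\mathcal I}+\sqrt\ep\big)\le C\mathcal R/m .
\end{equation}
Recall that $m\ge1/L$ and that $q_i=L\cT x_0+O(1)$. By \eqref{u} and \eqref{far},
\begin{equation}\label{zeta}
\dot\zeta=a_i\int\bar\alpha(\zeta,\zeta')k(\zeta-\zeta')\,d\mu(\zeta')-\frac{a_iB}L\tilde\psi(\zeta)e_2+\mathbf c(t)+O(|\zeta|+1/L).
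\end{equation}
Here $\bar\alpha=A+O(1/L)$ is the mean of the values of $\alpha$ at the two points, $\tilde\psi(\zeta)=\int\ln(m/|\zeta-\zeta'|)\,d\mu(\zeta')=O(L)$, and $\mathbf c(t)$ is bounded and independent of $\zeta$.

\emph{The derivative of $\mathcal I$.} The first and third terms of \eqref{zeta} do not contribute, and the last contributes $O(\mathcal R)$. For the second, write
\[
\int\zeta_2\tilde\psi\,d\mu=\zeta_2^*\int\tilde\psi\,d\mu+\iint(\zeta-\zeta^*)_2\ln\frac m{|\zeta-\zeta'|}\,d\mu\,d\mu .
\]
By \eqref{ED}, $\int\tilde\psi\,d\mu=L_1+O(mL)$, where $L_1=L-\ln(L/m)$. The double integral is $O(L\mathcal R)$. Indeed, the part with $\zeta'\notin\mathcal B$ is at most $CmL\int|\zeta-\zeta^*|\,d\mu$ by \eqref{log}. For $\zeta'\in\mathcal B$ we replace $|\zeta-\zeta^*|$ by $r=|\zeta-\zeta'|$, with total error $O(L\sqrt\ep)$. Pairs in $\mathcal B\times\mathcal B$ then contribute $O(L\sqrt\ep)$. The pairs with $\zeta\notin\mathcal B$ contribute $O(m^2+\mathcal I/m)$, because $r|\ln(m/r)|\le m+r^2/m$. Therefore
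\begin{equation}\label{Idot}
\dot{\mathcal I}=-2a_iB(L_1/L)\,\zeta_2^*+O(\mathcal R).
\end{equation}

\emph{The corrector.} Let $\phi(v)=v_1|v|^2$, so that $k(v)\cdot\nabla\phi(v)=-v_2$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $x,y,z\in\R^2$ and $\bar y=(y+z)/2$, consider
\[
\chi\Big(\frac{|y-z|}{|x-\bar y|}\Big)\Big[2\phi(x-\bar y)-\tfrac12\phi(x-y)-\tfrac12\phi(x-z)\Big].
\]
Let $\mathcal F(x,y,z)$ be the sum of this expression over the three cyclic permutations of $(x,y,z)$. Then $\mathcal F$ is symmetric, translation invariant, homogeneous of degree three, and smooth away from $x=y=z$. So $\nabla^2\mathcal F$ is Lipschitz, and $|\nabla^j\mathcal F|\le C(|x|+|y|+|z|)^{3-j}$ for $j\le2$. Denoting by $\nabla_1$ the gradient in the first variable, we also have
\begin{equation}\label{F}
\mathcal F(x,y,y)=\phi(x-y),\qquad \nabla_1^2\mathcal F(y,x,y)=\nabla_1^2\mathcal F(y,y,x)=0 .
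\end{equation}
Put $\mathcal Z=\frac13\int\mathcal F\,d\mu^{\otimes3}$. Then $|\mathcal Z|\le CR\,\mathcal I$. All terms of \eqref{zeta} except the first are bounded, so
\[
\dot{\mathcal Z}=\frac{a_i}2\int\bar\alpha(x,x')\,\mathcal K\,d\mu^{\otimes4}+O(\mathcal I),\qquad
\mathcal K=\big(\nabla_1\mathcal F(x,y,z)-\nabla_1\mathcal F(x',y,z)\big)\cdot k(x-x').
\]
We have $|\mathcal K|\le C(|x|+|x'|+|y|+|z|)$. By \eqref{CS}, replacing $\bar\alpha$ by $A$ costs $O(\mathcal R)$, and so does discarding the set where at least two of the four points lie outside $\mathcal B$.

On the remaining set we use \eqref{F} and the Lipschitz bound on $\nabla^2\mathcal F$. If $x,x'\in\mathcal B$, then also $y$ or $z$ lies in $\mathcal B$, and $\mathcal K=O(\sqrt\ep)$. If only $x$ lies outside $\mathcal B$, we may replace $y$ and $z$ by $x'$, and obtain $\mathcal K=-(x-\zeta^*)_2+O(\sqrt\ep)$. The case of $x'$ is symmetric. Since $\int_{\mathcal B^c}(x-\zeta^*)\,d\mu=-\zeta^*+O(\sqrt\ep)$, we arrive at
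\[
\dot{\mathcal Z}=a_iA\,\mu(\mathcal B)^3\zeta_2^*+O(\mathcal R)=a_iA\zeta_2^*+O(\mathcal R).
\]
By \eqref{Idot}, the quantity $\mathcal I+\frac{2BL_1}{AL}\mathcal Z=(1+O(R))\mathcal I$ has derivative $O(\mathcal I+m^3)$. Gronwall's inequality and \eqref{CS} finish the proof.
\end{proof}

\subsection{Decay of the tail via a barrier}\label{sec-barrier}
We now consider a single vortex in normalized variables. Let
\[
\delta\le\sigma\le L^{-1/2},\qquad \sigma\le R\le1,\qquad \mathbb D=\overline B(0,11).
\]
Let $\nu=\nu_s$, $0\le s\le s_1$, be probability measures supported in $\mathbb D$, with densities at most $\ep^{-3}$ and with $\supp\nu_0\subset B(0,1)$. Assume that they are transported by the flow of a continuous field $U$ which, on $\supp\nu_s$, has the form
\begin{equation}\label{U}
U(z)=\kappa\,k*\nu(z)+\int E(z,w)\,d\nu(w)+e(z).
\end{equation}
Here $\kappa$, $E$ and $e$ may depend on $s$. We assume that, for some constant $C_0$,
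\begin{gather}
|\kappa|\le C_0,\qquad E(z,w)=-E(w,z),\qquad |E(z,w)|\le C_0R\,\frac{\min(|z|,|w|)}{|z-w|},\label{H1}\\
|e(z)|\le C_0R,\qquad |z\cdot e(z)|\le C_0R\sigma\quad\text{if }|z|\ge1,\label{H2}\\
\Big|\int z\,d\nu\Big|\le C_0R\sigma,\qquad \int|z|\,d\nu\le C_0\sigma\ell^{-2},\qquad \int|z|^2d\nu\le C_0\sigma\ell^{-3}.\label{H3}
\end{gather}
In this subsection and in Section \ref{sec-support}, constants depend only on $C_0$. We write $I=|z|^2$, $I'=|w|^2$ and $\partial_\theta=z^\perp\cdot\nabla_z$. We will use that $z\cdot k(z-w)=-\partial_\theta\ln|z-w|$, and that every function $W(z,w)$ invariant under simultaneous rotations satisfies
\begin{equation}\label{rot}
w^\perp\cdot\nabla_wW=-\partial_\theta W,\qquad \big(k(z)\cdot\nabla_z+k(w)\cdot\nabla_w\big)W=\Big(\frac1I-\frac1{I'}\Big)\partial_\theta W .
\end{equation}

\begin{lemma}\label{bilinear}
Let $\tilde d:\mathbb D\to(0,C]$ be $C$-Lipschitz, and let $\varpi=|z|/\tilde d$. If $f\in C^2(\mathbb D)$ and $|\nabla^jf|\le\Lambda|z|^{4-j}\tilde d^{-j}$ for $j=1,2$, then
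\[
\Big|\int\nabla f\cdot(U-e-\kappa k)\,d\nu\Big|\le C\Lambda\int_{\supp f}\varpi\,d\nu\int\varpi\,d\nu .
\]
\end{lemma}

\begin{proof}
The integral equals $\frac12\iint(\mathcal N(z,w)+\mathcal N(w,z))\,d\nu\,d\nu$, where
\[
\mathcal N(z,w)=\nabla f(z)\cdot\big[\kappa k(z-w)-\kappa k(z)+E(z,w)\big].
\]
The integrand vanishes unless $z$ or $w$ is in $\supp f$. It suffices to bound it by $C\Lambda\varpi(z)\varpi(w)$.

Suppose that $|z-w|\le c\min(|w|,\tilde d(w))$ for a small $c$, or that the same holds with $z$ and $w$ exchanged. Then $|\cdot|$ and $\tilde d$ vary by bounded factors on the segment $[z,w]$. The integrand is
\[
(\nabla f(z)-\nabla f(w))\cdot(\kappa k(z-w)+E(z,w))-\kappa\nabla f(z)\cdot k(z)-\kappa\nabla f(w)\cdot k(w),
\]
and each term is at most $C\Lambda\varpi(z)\varpi(w)$.

Otherwise $|z|\tilde d(w)\le(|z-w|+|w|)\tilde d(w)\le C|z-w|$. Since $|k(z-w)-k(z)|=|w|/(|z||z-w|)$, we obtain
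\[
|\mathcal N(z,w)|\le C\Lambda\frac{|z|^2|w|}{\tilde d(z)|z-w|}\le C\Lambda\varpi(z)\varpi(w).
\]
The same holds for $\mathcal N(w,z)$.
\end{proof}

\begin{proposition}\label{barrier}
If $c_0>0$ is small enough and $s_1\le s_*:=c_0/(R\sigma)$, then $\nu_s(|z|\ge4)\le L^{-10}$ for all $s\in[0,s_1]$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the corrected distribution function.} Let $\eta=\ell\sigma$. Let $\varphi$ be the convolution of $t\mapsto t_+$ with an even nonnegative mollifier of scale $\eta$, supported in $[-\eta,\eta]$. Let $g$ be a smooth radial function on $\R^2$ with $g(v)=\ln|v|$ for $|v|\ge\eta$, such that $|g|\le C\ell$ and $|\nabla^jg(v)|\le C(\eta+|v|)^{-j}$ for $j=1,2$ and $|v|\le22$. For a level $y\in[2,123]$ define
\[
p(I)=\varphi'(I-y),\qquad G(z,w)=g(z-w)-\ln|z|+\frac{z\cdot w}{|z|^2},
\]
\[
W(z,w)=\frac{p(I)G(z,w)-p(I')G(w,z)}{1/I-1/I'},
\]
and
\[
\Phi(y,s)=\int\varphi(I-y)\,d\nu_s,\qquad \mathcal C(y,s)=\iint W\,d\nu_s\,d\nu_s .
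\]
The function $W$ is symmetric and rotation invariant. It vanishes unless $z$ or $w$ lies in $\Omega=\{z\in\mathbb D:|z|^2\ge y-\eta\}$. Put
\[
d(z)=\eta+|I-y|,\qquad D=d(z)+d(w),\qquad Q=\frac{d(z)}{D^2}+\frac\eta{d(z)D}.
\]
We claim that $W$ is smooth on $\mathbb D\times\mathbb D$ and that, for $j=1,2$,
\begin{equation}\label{W}
|W|\le C\ell\,\frac{|z|^4|w|^4}D,\qquad |\partial_\theta W|\le C\frac{|z|^4|w|^4}{D^2},\qquad |\nabla_z^jW|\le C\ell\,\frac{|z|^{4-j}|w|^4}{d(z)^j}\,Q .
\end{equation}

Write $\pi[I,I']=(\pi(I)-\pi(I'))/(I-I')$. With $p_1=\frac12p\ln I$ and $p_2=p/I$, we have
\[
W=-II'\big(p[I,I']\,g(z-w)-p_1[I,I']+p_2[I,I']\,z\cdot w\big),
\]
which is smooth. Each $\pi\in\{p,p_1,p_2\}$ is bounded and satisfies $|\pi^{(j)}(I)|\le C(1+\eta\,d(z)^{-j-1})$ for $1\le j\le3$. It follows that
\begin{equation}\label{divided}
|\pi[I,I']|\le C/D,\qquad |\partial_I^j\pi[I,I']|\le Cd(z)^{-j}Q\quad(j=1,2).
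\end{equation}
To see this, differentiate the quotient if $|I-I'|\ge D/4$. Otherwise $d$ is comparable to $D$ between $I$ and $I'$, and one differentiates $\int_0^1\pi'(I'+u(I-I'))\,du$.

On the support of $p[I,I']$ the interval between $I$ and $I'$ meets $[y-\eta,y+\eta]$. Hence $D\le C(\eta+|z-w|)$ there, and $|\nabla^jg(z-w)|\le CD^{-j}$. Leibniz's rule now gives \eqref{W} for $|z|,|w|\ge\frac12$. There is no factor $\ell$ in the second bound because $\partial_\theta I=0$.

If $|w|\le\frac12$, then $W=-II'p(I)G(z,w)/(I-I')$. On its support $|z|\ge1$, and $G$ is smooth, with uniform bounds, and vanishes to second order at $w=0$. This gives \eqref{W} for $|w|\le\frac12$ and, by the symmetry of $W$, for $|z|\le\frac12$.

By \eqref{W}, \eqref{H3} and $D\ge\eta$,
\begin{equation}\label{Csmall}
|\mathcal C(y,s)|\le C\ell^{-3}\nu_s(I\ge y-\eta).
\end{equation}

\textbf{Step 2: the barrier.} Let $\Theta(y,s)=L^{4-y+s/s_*}$, so that $\partial_y\Theta=-\ell\Theta$. We will prove that
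\begin{equation}\label{comp}
\Phi+\mathcal C<\Theta\qquad\text{on }[2,123]\times[0,s_1].
\end{equation}
At any time at which $\Phi+\mathcal C\le\Theta$ on $[2,123]$, we have
\begin{equation}\label{mass}
\nu(I\ge y)\le C\ell\,\Theta(y)\qquad\text{for all }y\in\R .
\end{equation}
Indeed, let $X=\sup_y\nu(I\ge y)/\Theta(y)<\infty$. The ratio is at most $1$ for $y\le4$ and vanishes for $y>121$. For the other $y$, the inequality $\varphi(t)\ge t_+$ and \eqref{Csmall} give
\[
\nu(I\ge y)\le\ell\,\Phi(y-1/\ell)\le C\ell\,\Theta(y)+C\ell^{-2}X\,\Theta(y).
\]
Thus $X\le C\ell$. The proposition follows from \eqref{comp} and from \eqref{mass} with $y=16$.

Inequality \eqref{comp} holds at $s=0$, where $\Phi=\mathcal C=0$. It holds for $y\le4$ by \eqref{H3}, and trivially for $y\ge122$. Suppose that it fails. Let $s$ be the first time of contact and $y\in(4,122)$ a contact point. From now on $s$ and $y$ are fixed, and $\Theta$ without arguments means $\Theta(y,s)$. Since $\Phi+\mathcal C$ is $C^1$ in time,
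\begin{equation}\label{contact}
\partial_s(\Phi+\mathcal C)(y,s)\ge\partial_s\Theta=c_0^{-1}\ell R\sigma\,\Theta .
\end{equation}

\textbf{Step 3: no concentration at the contact point.} Put $\fa=\ell^2\Theta$ and $\fb=\sigma\ell^{-2}$. Comparing the levels $y$ and $y+1/\ell$, and using \eqref{Csmall} and \eqref{H3}, we find
\[
(1-e^{-1})\Theta\le(\Phi+\mathcal C)(y)-(\Phi+\mathcal C)(y+1/\ell)\le C\nu(\Omega)/\ell\le C\sigma\ell^{-4}.
\]
So $\fa\le C\fb$. Let $\mathsf M(r)=\nu(|I-y|\le r)$. We claim that, for a suitable constant $C_1$,
\begin{equation}\label{linear}
\mathsf M(r)\le C_1\fa\,r\qquad\text{for }\eta\le r\le8/\ell .
\end{equation}
For $r\ge1/\ell$ this follows from \eqref{mass}. We go down the dyadic scales. Let $\eta\le r\le1/\ell$, and assume \eqref{linear} on $[2r,8/\ell]$.

The second difference $\varphi(t+3r)+\varphi(t-3r)-2\varphi(t)$ is nonnegative, and it is at least $r$ for $|t|\le r$. Since $\Phi+\mathcal C$ touches $\Theta$ from below at $y$,
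\begin{equation}\label{second}
r\,\mathsf M(r)\le\Phi(y+3r)+\Phi(y-3r)-2\Phi(y)\le C\fa r^2+\sum_\pm|\mathcal C(y\pm3r)-\mathcal C(y)| .
\end{equation}
The kernels $W$ at the levels $y\pm3r$ and $y$ agree unless $I$ or $I'$ is within $4r$ of $y$. By \eqref{W}, each of them is at most $C\ell|z|^4|w|^4/(\eta+|I-I'|)$. Hence
\[
|\mathcal C(y\pm3r)-\mathcal C(y)|\le C\ell\,\mathsf M(4r)\Big(\frac{\mathsf M(8r)}\eta+\int_{|I'-y|>8r}\frac{|w|^4\,d\nu(w)}{|I'-y|}\Big).
\]
The last integral is at most $CC_1\ell\fb$. Here we use the induction hypothesis on the $O(\ell)$ dyadic scales below $8/\ell$, and \eqref{H3} beyond them. As $r\ge\eta$ and $\ell^2\fb/\eta=1/\ell$,
\[
|\mathcal C(y\pm3r)-\mathcal C(y)|\le CC_1^2\,\ell\,\fa r\,\fb\Big(\frac r\eta+\ell\Big)\le CC_1^2\ell^{-1}\fa r^2 .
\]
By \eqref{second}, $\mathsf M(r)\le(C+CC_1^2/\ell)\fa r$. This closes the induction if $C_1$ is large and then $\ep$ is small.

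Consider the measures $\lambda_\Omega=|z|\mathbf 1_\Omega\,\nu$ and $\lambda=|z|\,\nu$. Then
\begin{equation}\label{growth}
\nu(\Omega)\le C\ell\Theta,\qquad \lambda_\Omega(d\le r)\le C\fa r,\qquad \lambda(d\le r)\le C\fb r\qquad\text{for all }r>0 .
\end{equation}
The first bound is \eqref{mass}, and it implies the second for $r\ge8/\ell$. For $r\le8/\ell$ use \eqref{linear} and $d\ge\eta$. The third bound follows from the second moment in \eqref{H3} if $8/\ell\le r\le1$, and from the first moment if $r\ge1$.

Let $\tilde d=d^2/(d+\ell\eta)\le d$. This weight is admissible in Lemma \ref{bilinear}, and $1/\tilde d=1/d+\ell\eta/d^2$. Summing \eqref{growth} over dyadic scales gives
\begin{equation}\label{sums}
\int\frac{d\lambda}{\tilde d}\le C\ell\fb,\qquad \int\frac{d\lambda(w)}{D^2}\le\frac{C\fb}{d(z)},\qquad \int Q\,d\lambda(w)\le C\fb\,\frac{d(z)}{\tilde d(z)} .
\end{equation}
The same bounds hold for $\lambda_\Omega$ with $\fa$ in place of $\fb$.

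\textbf{Step 4: the time derivative.} Let $f(z)=\int W(z,w)\,d\nu(w)$. We have
\[
\partial_s\Phi=2\int p(I)\,z\cdot U\,d\nu,\qquad \partial_s\mathcal C=2\int\nabla f\cdot U\,d\nu .
\]
By \eqref{rot} and symmetry,
\[
2\kappa\int\nabla f\cdot k\,d\nu=\kappa\iint\partial_\theta\big[p(I)G(z,w)-p(I')G(w,z)\big]=2\kappa\iint p(I)\,\partial_\theta G(z,w),
\]
where double integrals are taken with respect to $\nu\otimes\nu$. This cancels the main part of the term $-2\kappa\iint p(I)\partial_\theta\ln|z-w|$ in $\partial_s\Phi$. What remains is $\partial_s(\Phi+\mathcal C)=\mathrm R_1+\dots+\mathrm R_5$, where
\begin{align*}
\mathrm R_1&=-\kappa\iint\big(p(I)-p(I')\big)\,\partial_\theta\big[\ln|z-w|-g(z-w)\big],\\
\mathrm R_2&=2\kappa\int p(I)k(z)\,d\nu\cdot\int w\,d\nu+2\int p(I)\,z\cdot e\,d\nu,\\
\mathrm R_3&=\iint\big(p(I)z-p(I')w\big)\cdot E(z,w),\\
\mathrm R_4&=2\int\nabla f\cdot(U-e-\kappa k)\,d\nu,\qquad \mathrm R_5=2\int\nabla f\cdot e\,d\nu .
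\end{align*}
We estimate these terms using $\fa\le C\fb$ and $\fa\fb=\sigma\Theta$.

The integrand of $\mathrm R_1$ is $O(1/\eta)$, and it vanishes unless both $I$ and $I'$ are within $23\eta$ of $y$. By \eqref{linear}, $|\mathrm R_1|\le C\eta\fa^2\le C\ell\sigma^2\Theta$.

By \eqref{H2} and \eqref{H3}, $|\mathrm R_2|\le CR\sigma\,\nu(\Omega)\le C\ell R\sigma\Theta$.

By \eqref{divided}, $|p(I)z-p(I')w|\le C|z-w|/D$, and the left side vanishes unless one of the points is in $\Omega$. So \eqref{H1} and \eqref{sums} give $|\mathrm R_3|\le CR\,\nu(\Omega)\,\ell\fb\le CR\sigma\Theta$.

For $\mathrm R_4$, write $f=f_1+f_2$, where $f_1$ is the integral over $w\in\Omega$ and $f_2$ the integral over $w\notin\Omega$. By \eqref{W} and \eqref{sums}, $f_1$ satisfies the hypothesis of Lemma \ref{bilinear} with $\Lambda=C\ell\fa$. The function $f_2$ satisfies it with $\Lambda=C\ell\fb$ and is supported in $\Omega$. Hence $|\mathrm R_4|\le C\ell^3\fa\fb^2=C\ell\sigma^2\Theta$. The same bounds give $\int|\nabla f|\,d\nu\le C\ell^2\fa\fb\le\Theta$.

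Finally consider $\mathrm R_5$. For $|z|\le1$ we have $|\nabla f|\le C\ell|z|^3\nu(\Omega)$, so this region contributes at most $CR\sigma\Theta$ by \eqref{H3}. For $|z|\ge1$, the radial component of $e$ contributes at most $CR\sigma\int|\nabla f|\,d\nu\le CR\sigma\Theta$. The tangential component contributes at most
\[
CR\iint|\partial_\theta W|\le CR\iint\frac{d\lambda_\Omega(z)\,d\lambda(w)}{D^2}\le CR\,\ell\fa\fb=C\ell R\sigma\Theta .
\]

Since $\sigma\le R$, we have shown that $\partial_s(\Phi+\mathcal C)\le C\ell R\sigma\Theta$, with $C$ independent of $c_0$. For small $c_0$ this contradicts \eqref{contact}.
\end{proof}

\section{Localization of the supports and proofs of the main theorems}

\subsection{From the mass to the support}\label{sec-support}
We keep the setting of Section \ref{sec-barrier}.

\begin{proposition}\label{support}
If $c_0$ is small enough and $s_1\le s_*=c_0/(R\sigma)$, then $\supp\nu_s\subset B(0,9)$ for all $s\in[0,s_1]$.
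\end{proposition}

\begin{proof}
Take smooth radial cutoffs $\chi,\chi_1$ with values in $[0,1]$. Let $\chi=1$ on $\{|w|\le4\}$ and $\chi=0$ on $\{|w|\ge5\}$. Let $\chi_1=0$ on $\{|z|\le\frac{11}2\}$ and $\chi_1=1$ on $\{|z|\ge6\}$. Define
\[
W_0(z,w)=\frac{2\chi_1(z)\chi(w)G(z,w)}{1/I-1/I'},\qquad Y(z,s)=I+\int W_0(z,w)\,d\nu_s(w).
\]
On the support of $W_0$ we have $g(z-w)=\ln|z-w|$. The function $W_0$ is smooth, with uniform bounds, and vanishes to fourth order at $w=0$. So $\|Y-I\|_{C^2(\mathbb D)}\le C\sigma$.

Let $\nu_{\rm out}=(1-\chi)\nu$. Its mass is at most $L^{-10}$ by Proposition \ref{barrier}. Split $U=U_{\rm in}+U_{\rm out}$, where
\[
U_{\rm out}(z)=\int\big(\kappa k(z-w)+E(z,w)\big)\,d\nu_{\rm out}(w).
\]
For $|z|\ge6$, \eqref{H1}--\eqref{H3} give $U_{\rm in}=\kappa k(z)+O(R)$ and
\[
2z\cdot U_{\rm in}=-2\kappa\int\chi(w)\,\partial_\theta G(z,w)\,d\nu(w)+O(R\sigma).
\]
Lemma \ref{bilinear}, applied to $W_0(z,\cdot)$ with $\tilde d=1$, together with \eqref{H2} and \eqref{H3}, gives
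\[
\partial_sY=\kappa\int k(w)\cdot\nabla_wW_0\,d\nu(w)+O(R\sigma).
\]
By \eqref{rot} the main terms cancel, and
\begin{equation}\label{Y}
|\partial_sY+U_{\rm in}\cdot\nabla Y|\le CR\sigma\le1/s_*\qquad\text{on }\supp\nu_s\cap\{|z|\ge6\},
\end{equation}
if $c_0$ is small.

Let $\Upsilon=(Y-49-s/s_*)_+$, which vanishes for $|z|\le6$. Let $n=\lceil L\rceil$ and $\mathcal M(s)=\int\Upsilon^n\,d\nu_s$, so that $\mathcal M(0)=0$. By \eqref{Y} and antisymmetry,
\[
\mathcal M'\le\frac12\iint\big(\nabla\Upsilon^n(z)-\nabla\Upsilon^n(w)\big)\cdot\big(\kappa k(z-w)+E(z,w)\big)\,d\nu_{\rm out}\,d\nu_{\rm out}.
\]
The difference of gradients is at most $Cn^2|z-w|(\Upsilon^{n-2}(z)+\Upsilon^{n-2}(w))$. By H\"older's inequality, $\mathcal M'\le Cn^2L^{-10}\mathcal M^{1-2/n}$. Since $s_*\le L^2$, we get $\mathcal M^{2/n}\le CL^{-7}$, and so $\nu_s(|z|\ge\frac{15}2)\le\mathcal M\le\ep^{10}$.

With the density bound, this gives
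\[
|U_{\rm out}(z)|\le CL^{-10}+C(\ep^{-3}\ep^{10})^{1/2}\le CL^{-10}\qquad\text{for }|z|\ge8 .
\]
By \eqref{Y}, $Y$ changes by at most $2$ along a trajectory while it stays in $\{|z|\ge8\}$. Hence no trajectory starting in $\supp\nu_0$ reaches $|z|=9$.
\end{proof}

\subsection{Reduction to the normalized problem}

\begin{proposition}\label{boot}
Assume \eqref{A} on $[0,t_1]$. Let $\delta\le\sigma\le\min(R,L^{-1/2})$, and suppose that on $[0,t_1]$
\begin{equation}\label{moments}
\int|\xi-q_i|\,d\mu_i\le C_2R\sigma\ell^{-2},\qquad \int|\xi-q_i|^2d\mu_i\le C_2R^2\sigma\ell^{-3}.
\end{equation}
There is $c_0>0$, independent of $\ep$, $R$ and $\sigma$, such that if $t_1\le c_0R/\sigma$, then $\supp\mu_i\subset B(q_i,\frac{19}2R)$ on $[0,t_1]$.
\end{proposition}

\begin{proof}
Let $s=t/R^2$, and let $\tilde\nu$ be the law of $z=(\xi-q_i)/R$ under $\mu_i$. It has mean zero, and $\int|z|\,d\tilde\nu\le C\delta$ by Lemma \ref{energy}. In particular $\tilde\nu(|w|\ge\frac14)\le C\delta$. So \eqref{log} gives $|\psi_i|\le C\ell$ where $|z|\ge\frac12$, while $|\psi_i|\le CL$ on the whole support. By \eqref{u}, \eqref{far} and Lemma \ref{energy},
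\[
\frac{dz}{ds}=\tilde\kappa(z)\,k*\tilde\nu(z)+RF(Rz,q)+\tilde e(z),\qquad \tilde\kappa(z)=a_i\alpha\Big(\frac{q_i+Rz}L\Big).
\]
Here $\tilde e=O(R)$, and $\tilde e=O(R\delta)$ for $|z|\ge\frac12$. Also $\tilde\kappa(0)=\kappa(q)$ and $|\nabla\tilde\kappa|\le CR/L$.

Let $\chi_0$ be a smooth cutoff, equal to $0$ for $|z|\le\frac14$ and to $1$ for $|z|\ge\frac12$. With $\varrho$ from Lemma \ref{adiabatic}, put
\[
\Xi(z)=z+\chi_0(z)\big(\varrho(z,q(t))-|z|\big)\frac z{|z|},\qquad |z|\le10 .
\]
Then $\Xi-\mathrm{id}$ is $O(R)$ in $C^2$ and vanishes near $0$. Moreover $\partial_s\Xi=O(R^3)$, and $|\Xi|=\varrho$ for $|z|\ge\frac12$. Let $\nu$ be the image of $\tilde\nu$ under $\Xi$. It satisfies the support and density assumptions of Section \ref{sec-barrier}. It also satisfies \eqref{H3}, by \eqref{moments} and $|\Xi(z)-z|\le CR|z|$. Its velocity is
\[
U(\Xi z)=\kappa\,k*\nu(\Xi z)+\int\Delta(z,w)\,d\tilde\nu(w)+\partial_s\Xi+D\Xi(z)\big(RF+\tilde e\big),
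\]
where
\[
\Delta(z,w)=\tilde\kappa(z)D\Xi(z)k(z-w)-\kappa\,k(\Xi z-\Xi w).
\]
The bounds on $\Xi$ and $\tilde\kappa$ give
\[
|\Delta(z,w)|\le CR\frac{|z|+|w|}{|z-w|},\qquad |\Delta(z,w)+\Delta(w,z)|\le CR,
\]
and $|\nabla_w\Delta|\le CR$ if $|z|\ge\frac12$ and $|w|\le|z|/2$. Define
\[
E(\Xi z,\Xi w)=\tfrac12\big(\Delta(z,w)-\Delta(w,z)\big)\mathbf 1_{\{|z|/2\le|w|\le2|z|\}},
\]
and define $e$ by \eqref{U}. Then \eqref{H1} holds. The difference $\Delta(z,w)-E(\Xi z,\Xi w)$ is $O(R)$ everywhere, and it equals $\Delta(z,0)+O(R|w|)$ for $|z|\ge\frac12$. So $e=O(R)$. For $|\Xi z|\ge1$ we use $\Xi z\cdot k(\Xi z)=0$ and obtain
\[
\frac{\Xi z}{|\Xi z|}\cdot e(\Xi z)=\big(\kappa k(z)+RF\big)\cdot\nabla_z\varrho+R^2\dot q\cdot\nabla_q\varrho+O(R\delta).
\]
This is $O(R\delta)$ by Lemmas \ref{adiabatic} and \ref{energy}, which proves \eqref{H2}.

The condition $t_1\le c_0R/\sigma$ means that $s\le s_*$. Proposition \ref{support} gives $|\Xi z|<9$ on $\supp\tilde\nu$, and so $|z|<\frac{19}2$ there.
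\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $t_*\le T_\ep$. Take $\sigma=\ell^3\delta$ and $R=C_*\sigma(1+t_*)$ with $C_*\ge1$. For fixed $C_*$ and small $\ep$ we have $R\le\ell^{-5/2}$. Let $[0,t_1]$ be the largest subinterval of $[0,t_*]$ on which \eqref{A} holds. By Lemma \ref{energy}, \eqref{moments} holds with $C_2$ independent of $C_*$. Choose $C_*\ge1/c_0$. Then Proposition \ref{boot} improves the last condition in \eqref{A}, and the first one is strict. By continuity, $t_1=t_*$. The two estimates at time $t_*$ now follow from \eqref{A} and Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $d_0>0$ with $|\tilde P_i-\tilde P_j|\ge2d_0$ on $[0,T]$ for $i\ne j$. Let $P_i^\ep=q_i-L\cT x_0$, so that $P_i^\ep(0)=\tilde P_i(0)+O(1/L)$. As long as $t\le T$ and $|q_i-q_j|\ge d_0$, Theorem \ref{thm2} shows that $P^\ep$ is bounded and solves the differential equation in \eqref{ds} up to $O(\delta)$. By Gronwall's inequality and continuity, the separation holds on all of $[0,T]$, and
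\begin{equation}\label{track}
|P_i^\ep-\tilde P_i|\le C\delta\qquad\text{on }[0,T].
\end{equation}

Now repeat the continuity argument with $\sigma=\ell m$ and $R=C_*\sigma$, where $C_*\ge1$. Since $m^2\le R\sigma\ell^{-2}$ and $m^3\le R^2\sigma\ell^{-3}$, Lemma \ref{inertia} gives \eqref{moments} with $C_2$ independent of $C_*$. Taking $C_*\ge T/c_0$, we get $\supp\mu_i\subset B(q_i,C\ell m)$ on $[0,T]$. Recall that $\cT^{-1}$ is $1$-Lipschitz, and note that
\[
L\cT(x_0+P_i/L)=L\cT x_0+\tilde P_i+O(1/L).
\]
With \eqref{track}, this proves (1). In the same way $\mathcal W_i\le C\delta+\int|\xi-q_i|\,d\mu_i\le C\delta$. The last assertion of (2) follows from \eqref{weak} and Lemma \ref{energy}, with $x_i^*=\cT^{-1}(\xi_i^*/L)$, because $\ep_1\le L\ep$.

It remains to prove (3). For $b=-1$ we have $m=1/L$, so Lemma \ref{energy} and \eqref{ED} give $\mathcal E_i=L+O(1)$. By Lemma \ref{inertia}, \eqref{center} becomes
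\[
\dot P_i^\ep=A\sum_{j\ne i}a_jk(P_i^\ep-P_j^\ep)-a_iBe_2-\delta B\Big(\sum_{j\ne i}a_j\Big)e_2+O(1/L).
\]
Subtract \eqref{ds} and integrate over $[0,T]$. This yields
\[
\delta BT\Big|\sum_{j\ne i}a_j\Big|\le C\max_j\max_{[0,T]}|P_j^\ep-\tilde P_j|+\frac CL\le C\max_j\max_{[0,T]}\mathcal W_j+\frac CL .
\]
Here $B>0$ because $r_0>0$. If $\sum_{j\ne i}a_j$ vanished for every $i$, all $a_i$ would be equal, and then zero since $N\ge2$. So the left side is at least $c\delta$ for some $i$. As $1/L=o(\delta)$, (3) follows.
\end{proof}

\section{Leapfrogging over many periods}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\alpha_t=\alpha(q_1(t)/L)$ and $\beta_t=\beta(q_1(t)/L)$. Suppose that, up to a time $t\le L/\ell^7$, the mutual distances of the centers stay in a fixed compact subset of $(0,\infty)$. Then Theorem \ref{thm2} gives
\begin{equation}\label{frozen}
\dot q_i=\alpha_t\sum_{j\ne i}a_jk(q_i-q_j)-a_i\beta_t+O(\delta).
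\end{equation}
Moreover $|\dot\alpha_t|+|\dot\beta_t|\le C/L$ and $|\alpha_t-A|+|\beta_t-Be_2|\le C(1+t)/L$.

(a) Let $\mathsf x=q_1-q_2$ and
\[
\mathsf H_t(\mathsf x)=(a_1+a_2)\alpha_t\ln|\mathsf x|+(a_1-a_2)\beta_t^\perp\cdot\mathsf x .
\]
Let $\mathsf H$ be the same function with $(A,Be_2)$ in place of $(\alpha_t,\beta_t)$. The curve $\Gamma$ is a nonconstant periodic orbit of $\nabla^\perp\mathsf H$, so $\nabla\mathsf H\ne0$ on $\Gamma$. Choose a compact tubular neighborhood $\mathcal V$ of $\Gamma$, not containing $0$, on which $\big|\mathsf H-\mathsf H|_\Gamma\big|$ is comparable to $\dist(\cdot,\Gamma)$.

Initially $\dist(\mathsf x,\Gamma)=O(1/L)$. While $\mathsf x\in\mathcal V$, \eqref{frozen} gives $\dot{\mathsf x}=\nabla^\perp\mathsf H_t(\mathsf x)+O(\delta)$. Hence $\frac d{dt}\mathsf H_t(\mathsf x(t))=O(\delta)$. Since $\mathsf H_t-\mathsf H=O((1+t)/L)$ in $C^1(\mathcal V)$, we obtain
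\[
\dist(\mathsf x(t),\Gamma)\le C\delta(1+t)\le C\ell^{-6}.
\]
Thus $\mathsf x$ cannot leave $\mathcal V$ before the time $L/\ell^7$, and we may take $d_0=\dist(0,\mathcal V)$.

Let $\vartheta:\mathcal V\to\R/T_E\mathbb Z$ be a smooth retraction onto $\Gamma$, followed by the time parameter of the orbit. Then $\frac d{dt}\vartheta(\mathsf x(t))=1+O(\ell^{-6})$. The simple closed curve $\Gamma$ surrounds the origin, since otherwise $\mathsf H$ would be harmonic, hence constant, inside $\Gamma$. So each increment $T_E$ of $\vartheta$ is one turn of $q_1-q_2$ about the origin. This gives the stated number of turns.

(b) The term $a_i\beta_t$ in \eqref{frozen} is now the same for all $i$. The functions $\sum_{i<j}|q_i-q_j|^2$ and $\sum_{i<j}\ln|q_i-q_j|$ are translation invariant first integrals of the system of equal point vortices. By \eqref{frozen} their derivatives are $O(\delta)$, so they change by $O(\ell^{-6})$ up to the time $L/\ell^7$. The first bounds the mutual distances from above, and then the second bounds them from below. These bounds depend only on the initial configuration. A continuity argument, started with a slightly larger compact set of distances, completes the proof.
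\end{proof}

\end{document}
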